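\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hoh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Good reduction is not a derived invariant}
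\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that a variety with good reduction can be derived equivalent to one that does not
acquire good reduction over any finite extension. For each prime $p$ we construct derived
equivalent rational threefolds $X$ and $Y$ over $\QQ$ such that $X$ has a smooth projective
model over $\ZZ$, while $Y$ does not have potentially good reduction at $p$, even if algebraic
spaces are allowed as models. The obstruction is the valuation of a quotient of two
cross-ratios. For almost all $p$ we also give examples of general type and, for models that
are schemes, examples that are Calabi--Yau fourfolds.

\paragraph{Key Words.} Derived equivalence, good reduction, flops, Calabi--Yau varieties.

\paragraph{Mathematics Subject Classification 2020.} Primary: 14F08, 14G20.
Secondary: 14E07, 14J32.
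\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic $0$ with a discrete valuation $v$ and valuation ring $R$.
A smooth projective $K$-variety has \emph{good reduction} if it is the generic fiber of a
smooth proper algebraic space over $R$. It has \emph{potentially good reduction} if it has
good reduction over some finite extension of $K$, for some extension of $v$. Our subject is
the following question. If $\Db(X)\simeq\Db(Y)$ as $K$-linear triangulated categories and $X$
has good reduction, must $Y$ have good reduction, at least potentially?

Cohomology suggests that it should. A derived equivalence identifies the even, and the odd,
$\ell$-adic cohomology of $X$ and $Y$ as Galois representations, up to Tate twists;
see~\cite{honigs}. So the cohomology of $Y$ is unramified. For abelian varieties this answers
the question positively, by the criterion of N\'eron--Ogg--Shafarevich~\cite{serre-tate}.
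Hassett and Tschinkel~\cite{hassett-tschinkel} raised the question for K3 surfaces. There,
assuming a form of semistable reduction, potentially good reduction is again determined by
cohomology, by work of Matsumoto~\cite{matsumoto} and Liedtke--Matsumoto~\cite{liedtke-matsumoto}.
For complex degenerations of hyperk\"ahler manifolds the same is true up to birational
equivalence~\cite{klsv}.

On the other hand, derived equivalence is known not to preserve the existence of a rational
point~\cite{aafh}, or Hodge numbers in positive characteristic~\cite{addington-bragg}. There
are also degenerations with trivial monodromy and no smooth filling, such as those of
Friedman~\cite{friedman} and Cynk--van Straten~\cite{cynk-vanstraten}. A negative answer to our
question needs more than these provide, since the derived category of $Y$, and not only its
cohomology, must be that of a variety with good reduction. We give what appear to be the first
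such examples.

\begin{theorem}\label{thm:rational}
Let $a\geq 2$ be an integer. There are smooth projective rational threefolds $X$ and $Y$ over
$\QQ$ with $\Db(X)\simeq\Db(Y)$ such that $X$ has a smooth projective model over $\ZZ$, while
$Y$ does not have potentially good reduction at any prime dividing $a$.
\end{theorem}

Here $X$ is the blow-up of $\PP^3$ in four points and two lines, and $Y$ is the blow-up of
$\PP^3$ in four points and two twisted cubics passing through them.

\begin{corollary}\label{cor:all}
Over every discretely valued field of characteristic $0$, and in every dimension at least $3$,
neither good reduction nor potentially good reduction is a derived invariant.
\end{corollary}

A rational variety can have many unrelated smooth models, but this is not the cause of the
failure.

\begin{theorem}\label{thm:general}
For all but finitely many primes $p$, there are derived equivalent smooth projective threefolds
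$X$ and $Y$ of general type over $\QQ$ such that $X$ has a smooth projective model over
$\ZZ_{(p)}$, while $Y$ does not have potentially good reduction at $p$.
\end{theorem}

Our last result concerns Calabi--Yau varieties, meaning smooth projective varieties $X$ with
trivial canonical bundle and $\Hoh^i(X,\Oc_X)=0$ for $0<i<\dim X$.

\begin{theorem}\label{thm:cy}
For all but finitely many primes $p$, there are derived equivalent Calabi--Yau fourfolds $X$
and $Y$ over $\QQ$ such that $X$ has a smooth projective model over $\ZZ_{(p)}$, while no base
change of $Y$ is the generic fiber of a smooth proper scheme over a discrete valuation ring
dominating $\ZZ_{(p)}$.
\end{theorem}

Theorems~\ref{thm:rational} and~\ref{thm:general} exclude models that are algebraic spaces,
whereas Theorem~\ref{thm:cy} excludes only schemes. We do not treat surfaces, and in particular
we prove nothing about the question for K3 surfaces.

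The equivalences themselves come from known constructions. For threefolds they are the flop
equivalences of Bondal and Orlov~\cite{bondal-orlov} attached to the standard Cremona
transformation, which Lesieutre~\cite{lesieutre} used to find a threefold with infinitely many
Fourier--Mukai partners. For fourfolds we use a version over $\PP^1$ of the
Pfaffian--Grassmannian equivalence of Borisov--C\u{a}ld\u{a}raru~\cite{borisov-caldararu} and
Kuznetsov~\cite{kuznetsov}. The work lies in ruling out all smooth models of $Y$, and not only
the evident one.

The paper is organized as follows. Section~\ref{sec:obstruction} gives a necessary condition
for good reduction of certain threefolds, and Section~\ref{sec:threefolds} deduces
Theorems~\ref{thm:rational} and~\ref{thm:general} from it. The Calabi--Yau fourfolds are
constructed in Section~\ref{sec:fourfolds}, and their reduction is studied in
Section~\ref{sec:reduction}.

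\section{An obstruction to good reduction}\label{sec:obstruction}

Varieties are geometrically integral. We fix a prime $\ell$ invertible in $R$ and write
$\Hoh^4(Y)$ for $\Hoh^4_{\text{\'et}}(Y_{\overline K},\QQ_\ell(2))$. On a projective $R$-scheme
we intersect Cartier divisors with cycles as in~\cite[Chapter 2 and Section 20.1]{fulton}, and
we grade cycles by Krull dimension. A cycle or divisor is \emph{vertical} if it is supported on
the special fiber.

\subsection{Vertical cycles}

Good reduction will be used only through the next lemma.

\begin{lemma}\label{lem:vertical}
Let $Y$ and $T$ be smooth projective $K$-varieties, with $T(K)\neq\emptyset$, such that
$Y\times T$ has good reduction. Then there are an integral projective $R$-scheme $W$ with
generic fiber $Y$, and an additive map $D\mapsto\wt D$ extending divisors on $Y$ to Cartier
divisors on $W$, with the following property. If $\sum c_i\,[A_i][B_i]=0$ in $\Hoh^4(Y)$, for
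divisors $A_i,B_i$ and rational numbers $c_i$, then
\begin{equation}\label{eq:vertical}
\sum c_i\deg\bigl(\wt A_i\cdot\wt B_i\cdot V\bigr)=0
\end{equation}
for every vertical $2$-cycle $V$ on $W$.
\end{lemma}

\begin{proof}
Let $\Yc$ be a smooth proper model of $Y\times T$, and embed $Y$ in it as $Y\times\{t\}$, where
$t\in T(K)$. Let $W_0$ be any integral projective model of $Y$. The closure of $Y$ in
$W_0\times_R\Yc$ is proper over $W_0$ and is an isomorphism over $Y$.
By~\cite[Corollaire 5.7.12]{raynaud-gruson}, it is dominated by a blow-up $W$ of $W_0$ with
center in the special fiber. Thus we have a morphism $W\to\Yc$.

As $\Yc$ is regular, the closure of $D\times T$ is a Cartier divisor on $\Yc$. Let $\wt D$ be
its pullback to $W$. Smooth and proper base change identifies the cohomology rings of the two
geometric fibers of $\Yc$, compatibly with the Chern classes of line bundles on $\Yc$. So the
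given relation holds in the cohomology of the geometric special fiber of $\Yc$, and hence in
that of $W$. Evaluating it on $V$ gives~\eqref{eq:vertical}.
\end{proof}

\subsection{Cross-ratios}

Let $Z$ be a smooth projective threefold over $K$, and let $D_1,\dots,D_4$ be pairwise disjoint
effective divisors on $Z$.

\begin{definition}
A smooth curve $\Gamma\subset Z$ is \emph{admissible} if it lies in none of the $D_i$, it meets
$D_1$, and there are rational functions $f$ and $g$ on $\Gamma$ with
\[
\dv(f)=(D_1-D_3)|_\Gamma,\qquad \dv(g)=(D_2-D_4)|_\Gamma .
\]
Writing $\dv(f)=\sum n_x\,x$ over $\overline K$, we define the \emph{cross-ratio} of $\Gamma$
to be
\[
\lambda(\Gamma)=\prod_x g(x)^{n_x}\in K^\times .
\]
\end{definition}

This is independent of the choice of $g$, because $\sum n_x=0$. If $\Gamma\cong\PP^1$ meets
each $D_i$ once, it is a cross-ratio of the four points of intersection.

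\begin{theorem}\label{thm:criterion}
Let $\Gamma$ and $\Gamma'$ be disjoint admissible curves with the same class in $\Hoh^4(Z)$,
and let $\pi:Y\to Z$ be the blow-up of $\Gamma\cup\Gamma'$. If $Y\times T$ has potentially good
reduction for some smooth projective variety $T$, then
$v(\lambda(\Gamma))=v(\lambda(\Gamma'))$.
\end{theorem}

The proof needs one more lemma, for which we fix notation. The conclusion is unaffected by
extending $(K,v)$. So we may assume that $R$ is complete with algebraically closed residue
field, that $v$ is normalized, that $Y\times T$ has good reduction, that $T(K)\ne\emptyset$,
and that $\Gamma$ and $\Gamma'$ meet the $D_i$ in $K$-points. Let $W$ be given by
Lemma~\ref{lem:vertical}; it has dimension $4$.

We write $D_i$ also for $\pi^*D_i$, and we put $P=D_1-D_3$ and $Q=D_2-D_4$. Let $E$ be the
exceptional divisor over $\Gamma$, let $e_x$ be its fiber over $x\in\Gamma(K)$, and let $e$ be
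the class of a fiber. Then
\begin{equation}\label{eq:relations}
[Q][P]=[Q][D_1]=[Q][E]=0\quad\text{in }\Hoh^4(Y).
\end{equation}
The first two products vanish because the $D_i$ are disjoint, and the third because $Q$ has
degree $0$ on $\Gamma$. Since $P$ and $Q$ have disjoint supports, the product
\[
\Theta=\wt Q\cdot\wt P\cdot[W]
\]
is the class of a $2$-cycle on the special fiber of $W$.

\begin{lemma}\label{lem:key}
If $M$ is a divisor on $Y$ with $[Q][M]=0$ in $\Hoh^4(Y)$, then
\[
\deg\bigl(\wt M\cdot\wt E\cdot\Theta\bigr)=v(\lambda(\Gamma))\,(M\cdot e).
\]
\end{lemma}

\begin{proof}
All degrees below are those of $0$-cycles on the special fiber. By Lemma~\ref{lem:vertical},
\begin{equation}\label{eq:MQ}
\deg(\wt M\cdot\wt Q\cdot V)=0\quad\text{for every vertical $2$-cycle $V$.}
\end{equation}
Let $\Ec$ be the closure of $E$ in $W$, so that $[\wt E]=[\Ec]+U$ with $U$ a vertical
$3$-cycle. By commutativity~\cite[Theorem 2.4]{fulton}, the degree to be computed is that of
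$\wt M\cdot\wt Q\cdot\wt P\cdot([\Ec]+U)$. The contribution of $U$ is zero, by
Lemma~\ref{lem:vertical} applied to the relation $[Q][P]=0$ and the cycle $\wt M\cdot U$.

Regard $f$ and $g$ as rational functions on $\Ec$. Let $\bar e_x$ be the closure of $e_x$, and
put $h=\sum n_x[\bar e_x]$. Comparing generic fibers, we have
\[
\wt P\cdot[\Ec]=h+V_1,\qquad [\dv_\Ec(f)]=h+V_2,\qquad \wt Q|_\Ec=\dv_\Ec(g)+B,
\]
where $V_1$ and $V_2$ are vertical $2$-cycles and $B$ is a vertical Cartier divisor on $\Ec$.
By~\eqref{eq:MQ}, it remains to compute $\deg(\wt M\cdot\wt Q\cdot h)$.

For $x$ in the support of $\dv(f)$, the function $g$ restricts to the constant
$g(x)\in K^\times$ on $\bar e_x$. Therefore
\[
\wt Q\cdot[\bar e_x]=v(g(x))\,[(\bar e_x)_0]+B\cdot[\bar e_x],
\]
where $(\bar e_x)_0$ is the special fiber. As $\bar e_x$ is flat over $R$, the degree of
$\wt M$ on $(\bar e_x)_0$ is $M\cdot e$. Summing over $x$ gives
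\[
\deg(\wt M\cdot\wt Q\cdot h)=v(\lambda(\Gamma))\,(M\cdot e)+\deg(\wt M\cdot B\cdot h).
\]
We claim that the last term vanishes. First, $B\cdot[\dv_\Ec(f)]=\dv_\Ec(f)\cdot[B]$ is
rationally equivalent to zero on the support of $B$, hence on the special fiber. Second,
$\Oc_\Ec(B)\cong\Oc_\Ec(\wt Q)$, so that $\deg(\wt M\cdot B\cdot V_2)=0$ by~\eqref{eq:MQ}.
Since $h=[\dv_\Ec(f)]-V_2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By~\eqref{eq:relations}, Lemma~\ref{lem:key} applies to $M=E$ and to $M=D_1$. As
$E\cdot e=-1$ and $D_1\cdot e=0$, it gives
\[
\deg(\wt E\cdot\wt E\cdot\Theta)=-v(\lambda(\Gamma)),\qquad
\deg(\wt D_1\cdot\wt E\cdot\Theta)=0.
\]
The same formulas hold for $\Gamma'$ and its exceptional divisor $E'$, with the same $\Theta$.

Let $d=D_1\cdot\Gamma=D_1\cdot\Gamma'>0$, and let $n$ and $n'$ be the degrees of the normal
bundles of $\Gamma$ and $\Gamma'$. In $\Hoh^4(Y)$ we have $[E]^2=ne-\pi^*[\Gamma]$ and
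$[D_1][E]=de$, and similarly for $E'$. Since $[\Gamma]=[\Gamma']$,
\[
[E]^2-\tfrac nd\,[D_1][E]=[E']^2-\tfrac{n'}d\,[D_1][E'].
\]
Lemma~\ref{lem:vertical}, applied to this relation and to $\Theta$, gives
$v(\lambda(\Gamma))=v(\lambda(\Gamma'))$.
\end{proof}

\begin{remark}
The symbol $g(\dv f)$ is the one that underlies the Deligne pairing on a curve~\cite{deligne}.
That quadratic relations among divisors on a threefold carry information which is invisible in
its cohomology groups goes back to Carlson, Clemens and Morgan~\cite{ccm}.
\end{remark}

\section{Threefolds}\label{sec:threefolds}

Theorem~\ref{thm:criterion} requires the $D_i$ to be disjoint, and a flop can make disjoint
divisors meet. This is how the examples arise.

We will use that a Fourier--Mukai functor between smooth projective $K$-varieties is an
equivalence if it becomes one over $\overline K$. Indeed, the unit and counit of adjunction are
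induced by morphisms of kernels, whose formation commutes with field extension.

\subsection{Rational threefolds}\label{sec:rational}

Let $Z^-$ be the blow-up of $\PP^3$, with coordinates $x_1,\dots,x_4$, in the four vertices of
the coordinate tetrahedron. The strict transforms of the six edges are disjoint rational curves
with normal bundle $\Oc(-1)^2$. The Cremona transformation $(x_i)\mapsto(x_i^{-1})$ induces the
flop $Z^-\dashrightarrow Z$ of these six curves, where $Z$ is a second copy of the same
blow-up; see for example~\cite{lesieutre}. The face $x_i=0$ is carried to the exceptional
divisor $D_i\subset Z$ over the $i$th vertex. These four divisors are pairwise disjoint.

For $a\in K$, consider the lines parametrized by
\[
L_a:\ (s:s+at:t:s+t),\qquad L':\ (s:s-t:t:2s+2t).
\]
A common point would satisfy $x_1+x_3=0$ and $(a+1)x_3=0$, so the lines are disjoint if
$a\neq-1$. Assume that $a\neq0,\pm1$. Then on each line the four coordinates have distinct
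zeros, so neither line meets an edge. The flop therefore carries them isomorphically to disjoint
curves $\Gamma_a,\Gamma'\subset Z$. Both are strict transforms of twisted cubics through the
four vertices, so they have the same class. They are admissible, with $f=x_1/x_3$ and
$g=x_2/x_4$. Evaluating $g$ at $s=0$ and at $t=0$, we find
\begin{equation}\label{eq:lambda}
\lambda(\Gamma_a)=a,\qquad\lambda(\Gamma')=-1.
\end{equation}

Let $X_a$ be the blow-up of $Z^-$ along $L_a\cup L'$, and let $Y_a$ be the blow-up of $Z$ along
$\Gamma_a\cup\Gamma'$. The centers avoid the flopping curves, so $X_a\dashrightarrow Y_a$ is
again the standard flop of six disjoint curves. Pulling back to the common blow-up and pushing
forward gives $\Db(X_a)\simeq\Db(Y_a)$, by~\cite[Theorem 3.6]{bondal-orlov}; see
also~\cite[Section 11.3]{huybrechts}.

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Take $X=X_a$ and $Y=Y_a$ over $\QQ$. By~\eqref{eq:lambda} and Theorem~\ref{thm:criterion}, $Y$
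does not have potentially good reduction at any prime dividing $a$.

The four points and two lines in $\PP^3$ defining $X$ are disjoint, so we may blow up the lines
first. Any two skew lines over $\QQ$ become opposite coordinate lines in suitable coordinates.
Hence their blow-up has a smooth projective model over $\ZZ$. A rational point on a smooth
projective $\ZZ$-scheme extends to a section, and the blow-up of a section is again smooth and
projective over $\ZZ$. Doing this four times in succession gives the required model of $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Let $a\in K$ be a uniformizer. The preceding argument gives a smooth projective model of
$X_a\times\PP^n$ over $R$. This variety is derived equivalent to $Y_a\times\PP^n$, which does
not have potentially good reduction by Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{Threefolds of general type}

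\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $N$ be the class on $Z^-$ of quadrics through the four vertices. It is base point free and
big, it has degree $0$ on the six edges, and $K_{Z^-}=-2N$. The line $L_0$ meets an edge, but it
avoids the vertices and $L'$. By Bertini's theorem there is a smooth divisor $S\in|6N|$ over
$\QQ$ which is disjoint from the edges and transverse to $L_0$ and $L'$. Let
$\hat Z^-\to Z^-$ be a double cover branched along $S$. Its canonical class is the pullback of
$N$, so it is of general type.

For all but finitely many $p$, the cover $\hat Z^-$ is smooth and projective over $\ZZ_{(p)}$,
and the reductions of $L_0$ and $L'$ are disjoint, avoid the vertices, and are transverse to
that of $S$. Fix such a $p$. Since $L_p$ and $L_0$ have the same reduction, the preimages of
$L_p$ and $L'$ in $\hat Z^-$ are disjoint and smooth over $\ZZ_{(p)}$. Their blow-up is a smooth
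projective $\ZZ_{(p)}$-scheme. Let $X$ be its generic fiber.

Now work over $\QQ$. As $S$ avoids the edges, it is also a smooth divisor on $Z$ that avoids
the flopped curves, and the normalization $\hat Z$ of $Z$ in the function field of $\hat Z^-$ is
a double cover branched along it. Let $Y$ be the blow-up of $\hat Z$ along the preimages
$\hat\Gamma$ and $\hat\Gamma'$ of $\Gamma_p$ and $\Gamma'$. The two covers are \'etale near the
flopping curves. So, over $\overline\QQ$, the map $X\dashrightarrow Y$ is the standard flop of
twelve disjoint curves. Hence $\Db(X)\simeq\Db(Y)$, and $Y$ is also of general type.

The curves $\hat\Gamma$ and $\hat\Gamma'$ are smooth ramified double covers of $\PP^1$, so they
are geometrically connected. They have the same class, and they are admissible for the
pullbacks of the $D_i$. Passing to a double cover squares the cross-ratio, so
$\lambda(\hat\Gamma)=p^2$ and $\lambda(\hat\Gamma')=1$. Theorem~\ref{thm:criterion} shows that
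$Y$ does not have potentially good reduction at $p$.
\end{proof}

\section{Derived equivalences of Calabi--Yau fourfolds}\label{sec:fourfolds}

In this section we work over a field $k$ of characteristic $0$.

\subsection{Definitions}

Let $V=k^7$ and $G=\Gr(2,V)$, with tautological subbundle $U$ and Pl\"ucker line bundle
$\Oc(1)$. A \emph{frame} is a $9$-tuple
\[
w=(\omega_1,\dots,\omega_5,\alpha_0,\alpha_1,\beta_0,\beta_1)
\]
of alternating forms on $V$. Let $X(w)\subset G\times\PP^1$ be the scheme of pairs
$(U,(u_0:u_1))$ such that the seven forms
\begin{equation}\label{eq:seven}
\omega_1,\ \dots,\ \omega_5,\quad u_0\alpha_0+u_1\alpha_1,\quad u_0\beta_0+u_1\beta_1
\end{equation}
vanish on $U$.

Let $\mathbf P\to\PP^1$ be the bundle of lines in $\Oc^5\oplus\Oc(-1)^2$. Write $F$ for the
class of a fiber, $H$ for the relative hyperplane class, and $F'=H-F$. Then $\mathbf P$ has
homogeneous coordinates $u_0,u_1$ of class $F$, coordinates $c_0,c_1$ of class $F'$, and
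coordinates $x_1,\dots,x_5$ of class $H$. In particular, $K_{\mathbf P}=-7H$. The expression
\[
\Omega=\sum x_i\omega_i+c_0(u_0\alpha_0+u_1\alpha_1)+c_1(u_0\beta_0+u_1\beta_1)
\]
is an alternating form on $V$ with values in $\Oc(H)$. Let $Y(w)\subset\mathbf P$ be the locus
where it has rank at most $4$, defined by its seven principal $6\times6$ Pfaffians. Both $X(w)$
and $Y(w)$ map onto $\PP^1$, and both definitions make sense over any ring.

\begin{definition}
A frame $w$ is \emph{regular} if $X(w)$ and $Y(w)$ are smooth of pure dimension $4$ and
$\Omega$ has rank at least $4$ at every point of $\mathbf P$.
\end{definition}

\begin{lemma}\label{lem:regular}
A general frame is regular. If $w$ is regular, then $X(w)$ and $Y(w)$ are Calabi--Yau
fourfolds.
\end{lemma}

\begin{proof}
For $X(w)$, the first statement is Bertini's theorem. In $\Lambda^2V^*$, the Pfaffian scheme is
smooth of codimension $3$ at forms of rank $4$, and the forms of rank at most $2$ have
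codimension $10>\dim\mathbf P$. The value of $\Omega$ at a given point of $\mathbf P$ is a
surjective linear function of $w$. So the statement for $Y(w)$ follows from generic smoothness.

Let $w$ be regular. In the Koszul resolution of $\Oc_{X(w)}$, the two outer terms are the
structure sheaf and the canonical bundle of $G\times\PP^1$. The other terms are sums of line
bundles of degree between $-6$ and $-1$ on $G$, so they are acyclic.
By~\cite{buchsbaum-eisenbud}, there is a resolution
\begin{equation}\label{eq:BE}
0\to\Oc(-7H)\to\Oc(-4H)^7\to\Oc(-3H)^7\to\Oc_{\mathbf P}\to\Oc_{Y(w)}\to0,
\end{equation}
which has the same two properties. In both cases it follows that the canonical bundle is
trivial, and that $\Hoh^i(\Oc)$ is $k$ for $i=0,4$ and zero otherwise.
\end{proof}

\subsection{The equivalence}

\begin{proposition}\label{prop:equivalence}
If $w$ is regular, then $\Db(X(w))\simeq\Db(Y(w))$.
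\end{proposition}

The kernel and the vanishing that we use are those of~\cite{borisov-caldararu,kuznetsov}. We
include a proof because some fibers over $\PP^1$ may be singular. We may assume that $k$ is
algebraically closed.

For a form $\omega$ of rank $4$, let $h:G_\omega\to G$ be the inclusion of the corresponding
hyperplane section. The locus where $U\to(V/\ker\omega)\otimes\Oc$ drops rank is a Schubert
variety of codimension $3$ in $G$. It lies in $G_\omega$, because $\omega$ is a linear
combination of the six minors defining it. Let $I_\omega$ be its ideal sheaf in $G_\omega$.
Dividing the Eagon--Northcott resolution by the generator $\omega$ gives an exact sequence
\begin{equation}\label{eq:EN}
0\to\Sym^2U(-1)\to U(-1)^4\to\Oc(-1)^5\to h_*I_\omega\to0 .
\end{equation}

\begin{lemma}\label{lem:bott}
For any forms $\omega,\omega'$ of rank $4$, with inclusions $h,h'$, and for $1\le j\le6$, we
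have $\RHom_G(h_*I_\omega,h'_*I_{\omega'}(-j))=0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:EN}, it is enough to show that $\Sym^aU^*\otimes\Sym^bU(-j)$ is acyclic for
$0\le a,b\le2$. This bundle is a sum of Schur functors of $U^*$ with highest weights
$(r-j,-s-j)$, where $0\le r,s\le2$. By Bott's theorem, such a summand is acyclic if the second
entry lies in $[-5,-1]$ or the first lies in $[-6,-2]$. The second entry is at most $-1$. If it
is less than $-5$, then $j\geq4$, and the first lies in $[-6,-2]$.
\end{proof}

\begin{lemma}\label{lem:fiber}
Let $\Lambda\subset\Lambda^2V^*$ be a $7$-dimensional subspace whose zero scheme
$X_\Lambda\subset G$ has dimension $3$. For $\omega\in\Lambda$ of rank $4$, let $A_\omega$ be
the derived restriction of $I_\omega$ from $G_\omega$ to $X_\Lambda$.
\begin{enumerate}
\item If $\omega$ and $\omega'$ are not proportional, then
$\RHom_{X_\Lambda}(A_\omega,A_{\omega'})=0$.
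\item The complex $\RHom_{X_\Lambda}(A_\omega,A_\omega)$ has no cohomology in negative degrees,
and its cohomology in degree $0$ is $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
All functors are derived. Write $I=I_\omega$ and $I'=I_{\omega'}$, and let
$\iota:X_\Lambda\to G_\omega$ be the inclusion. A basis of $\Lambda$ is a regular sequence on
$G$, and by adjunction we must compute $\RHom_{G_\omega}(I,\iota_*A_{\omega'})$.

(1) Complete $\omega,\omega'$ to a basis of $\Lambda$. By base change, $\iota_*A_{\omega'}$ is
the tensor product of $h^*h'_*I'$ with the Koszul complex on the other five basis vectors. So it
is an iterated extension of shifts of $h^*h'_*I'(-j)$ with $0\le j\le5$. Since
$h^!=h^*(1)[-1]$, Lemma~\ref{lem:bott} gives
\[
\RHom_{G_\omega}(I,h^*h'_*I'(-j))=\RHom_G(h_*I,h'_*I'(-j-1))[1]=0.
\]

(2) Put $C_j=\RHom_{G_\omega}(I,I(-j))$. By the Koszul resolution of $X_\Lambda$ in $G_\omega$,
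our complex receives a map from $C_0$ whose cone is an iterated extension of copies of $C_j[j]$
with $1\le j\le6$. Apply $\RHom_{G_\omega}(-,I(-j))$ to the triangle
\[
I(-1)[1]\to h^*h_*I\to I .
\]
For $1\le j\le6$ the middle term gives zero by Lemma~\ref{lem:bott}, so $C_j\cong C_{j-1}[-2]$.
Thus $C_j[j]\cong C_0[-j]$ has cohomology only in positive degrees. Finally, $C_0$ has no
cohomology in negative degrees, and $\Hoh^0(C_0)=k$ because $I$ is torsion free of rank $1$ on
the integral projective variety $G_\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equivalence}]
Write $X=X(w)$ and $Y=Y(w)$. As $X$ is integral, it is flat over $\PP^1$, with fibers $X_b$ of
dimension $3$. As $\Omega$ vanishes nowhere, the forms~\eqref{eq:seven} span a $7$-dimensional
space $\Lambda_b$ for each $b\in\PP^1$, and $X_b=X_{\Lambda_b}$. A point of $Y$ is a pair
$y=(b,[\omega])$ with $\omega\in\Lambda_b$ of rank $4$.

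The $G_\omega$ are the fibers of a divisor $\mathcal G\subset G\times Y$. Since $\ker\Omega$ is
a vector bundle on $Y$, the $I_\omega$ are the fibers of a sheaf on $\mathcal G$ that is flat
over $Y$. Take its derived restriction along the regular embedding
$X\times_{\PP^1}Y\subset\mathcal G$, and push the result forward to $X\times Y$. This is the
kernel of a functor $\Phi:\Db(Y)\to\Db(X)$. By flatness,
$\Phi(\Oc_y)=i_*A_\omega$, where $i:X_b\to X$ is the inclusion.

If $y$ and $y'$ lie over different points of $\PP^1$, then $\Phi(\Oc_y)$ and $\Phi(\Oc_{y'})$
have disjoint supports. If they lie over the same point $b$, then, because $X_b$ is a divisor
with trivial normal bundle, there is a triangle
\[
\RHom_{X_b}(A_\omega,A_{\omega'})\to\RHom_X(i_*A_\omega,i_*A_{\omega'})
\to\RHom_{X_b}(A_\omega,A_{\omega'})[-1].
\]
Lemma~\ref{lem:fiber} shows that $\Hom(\Phi(\Oc_y),\Phi(\Oc_{y'})[m])$ vanishes if $y\neq y'$
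or $m<0$, and is $k$ if $y=y'$ and $m=0$. By Serre duality on $X$, it also vanishes for $m>4$.
Hence $\Phi$ is fully faithful, by the criterion of Bondal and
Orlov~\cite[Proposition 7.1]{huybrechts}. Since $X$ and $Y$ have the same dimension and trivial
canonical bundles, $\Phi$ is an equivalence~\cite[Corollary 7.8]{huybrechts}.
\end{proof}

\section{Reduction of the Calabi--Yau fourfolds}\label{sec:reduction}

The point of the construction is that $Y(w)$ can acquire a singularity while $X(w)$ stays
smooth. Let $y_0\in\mathbf P$ be the point $x_1=\dots=x_5=c_1=u_1=0$.

\begin{lemma}\label{lem:special}
In characteristic $0$, let $\alpha_0$ have rank $2$ and let the other eight forms of $w$ be
general. Then $X(w)$ is smooth of dimension $4$. The scheme $Y(w)$ is a geometrically integral
fourfold whose only singular point is $y_0$, and its blow-up at $y_0$ is smooth and carries a
nonzero canonical form.
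\end{lemma}

\begin{proof}
Let $V_0=\ker\alpha_0$, which has dimension $5$. By Bertini's theorem, the hypersurface
$u_0\alpha_0+u_1\alpha_1=0$ in $G\times\PP^1$ is smooth where $u_1\neq0$. Where $u_1=0$, it is
singular exactly when $U\subset V_0$ and $\alpha_1|_U=0$. This is a hyperplane section of
$\Gr(2,V_0)$, of dimension $5$. The other six equations of $X(w)$ are general members of base
point free linear systems. Their intersection avoids this locus, and $X(w)$ is smooth of
dimension $4$.

At a point of $\mathbf P$ other than $y_0$, one of the eight general forms occurs in $\Omega$
with nonzero coefficient. As in Lemma~\ref{lem:regular}, it follows that $Y(w)$ is smooth of
dimension $4$ away from $y_0$. By~\eqref{eq:BE}, it is geometrically connected and Gorenstein,
with trivial dualizing sheaf. So it is normal and geometrically integral.

Choose a complement to $V_0$ in $V$. The Schur complement is a map from a neighborhood of
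$\alpha_0$ in $\Lambda^2V^*$ to $\Lambda^2V_0^*$, whose differential at $\alpha_0$ is
restriction to $V_0$. Near $\alpha_0$, the Pfaffian scheme is the preimage of the cone over
$\Gr(2,5)\subset\PP^9$. On the chart $u_0=c_0=1$, the composite of $\Omega$ with the Schur
complement has differential at $y_0$ equal to
\[
(x,c_1,u_1)\longmapsto\Bigl(\sum x_i\omega_i+c_1\beta_0+u_1\alpha_1\Bigr)\Big|_{V_0}.
\]
This is an isomorphism onto a general $7$-dimensional subspace of $\Lambda^2V_0^*$, and the
corresponding $\PP^6$ is transverse to $\Gr(2,5)$. Hence $Y(w)$ is singular at $y_0$, and its
blow-up is smooth, with exceptional divisor $E=\Gr(2,5)\cap\PP^6$. As $K_E=\Oc(-2)$ and
$E|_E=\Oc(-1)$, adjunction shows that the canonical divisor of the blow-up is $E$.
\end{proof}

\begin{lemma}\label{lem:big}
Let $w$ be a general frame in characteristic $0$. Over any extension field, every big divisor
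on $Y(w)$ has a positive multiple linearly equivalent to $aF+bF'$, with integers $a,b\geq1$.
\end{lemma}

\begin{proof}
We may work over an algebraically closed field. Fix a point $z\in\mathbf P$. It is a condition
of codimension $3$ on $w$ that $\Omega$ have rank $4$ at $z$. The map $Y(w)\to\PP^1$ then fails
to be smooth at $z$ only if six further independent forms fail to span the $3$-dimensional
normal space of the Pfaffian scheme, which is a condition of codimension $4$. As
$\dim\mathbf P=7$, for general $w$ the fibers of $Y(w)\to\PP^1$ have isolated singularities.
They are connected Cohen--Macaulay threefolds, by the restriction of~\eqref{eq:BE} to $\PP^6$.
So every fiber is integral.

The smooth fibers are R{\o}dland's Pfaffian threefolds, which have $b_1=0$ and
$b_2=1$~\cite{rodland}. Thus a multiple of any divisor agrees with a multiple of $H$ on the
generic fiber. Since all fibers are integral, the difference is linearly equivalent to a
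multiple of $F$. So $F$ and $F'$ span $\operatorname{Pic}(Y(w))\otimes\QQ$.

If $aF+bF'$ is big, its restriction to a general fiber is big, so $b>0$. Let $w'$ be obtained
from $w$ by exchanging $\alpha_1$ and $\beta_0$; it is again general. Exchanging $(u_0,u_1)$ and
$(c_0,c_1)$ defines a birational map $Y(w)\dashrightarrow Y(w')$ that exchanges $F$ and $F'$.
It is an isomorphism outside the loci $c_0=c_1=0$. Each of these is the product of $\PP^1$ with
the curve of forms of rank $4$ in $\PP\langle\omega_1,\dots,\omega_5\rangle$, and so has
codimension $2$. Hence $bF+aF'$ is big on $Y(w')$, and $a>0$.
\end{proof}

The last step is a variant of the argument of Matsumura and Mumford~\cite{matsumura-mumford},
with an affine open set in place of a polarization.

\begin{proof}[Proof of Theorem~\ref{thm:cy}]
Let $\mathscr U$ be a dense open set of frames, defined over $\QQ$, on which the conclusions of
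Lemmas~\ref{lem:regular} and~\ref{lem:big} hold. Choose a frame $w_0$ with integer coefficients
as in Lemma~\ref{lem:special}. Since its eight forms other than $\alpha_0$ are general, we may
assume that they also occur in a frame belonging to $\mathscr U$. For all but finitely many
primes $p$, the conclusions of Lemma~\ref{lem:special} hold for the reduction of $w_0$ modulo
$p$. Fix such a prime. The forms $\alpha_0+p\gamma$, with $\gamma$ integral, are Zariski dense
in $\Lambda^2V^*$. Replacing $\alpha_0$ by one of them, we obtain an integral frame
$w\in\mathscr U(\QQ)$ congruent to $w_0$ modulo $p$.

By Proposition~\ref{prop:equivalence}, $X=X(w)_\QQ$ and $Y=Y(w)_\QQ$ are derived equivalent
Calabi--Yau fourfolds. Both fibers of $X(w)$ over $\ZZ_{(p)}$ are smooth complete intersections,
so $X$ has a smooth projective model.

Let $R$ be a discrete valuation ring dominating $\ZZ_{(p)}$, with fraction field $K$, and put
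$\Yc=Y(w)_R$. This Pfaffian scheme has the expected codimension in both fibers, so it is
Cohen--Macaulay and flat over $R$. It is smooth over $R$ except at the point $y_0$ of the
special fiber, so it is normal. Its special fiber is geometrically integral. It is not ruled,
since it has a resolution with a nonzero canonical form.

Suppose that $\Yc'$ is a smooth proper $R$-scheme with generic fiber $Y_K$. By a theorem of
Abhyankar, an exceptional divisor over a regular scheme is ruled over its center;
see~\cite[Theorem VI.1.2]{kollar}. So the special fiber of $\Yc$ is not exceptional over $\Yc'$.
The two special fibers therefore define the same valuation of $K(Y)$, and $\Yc$ and $\Yc'$ have
the same local rings in codimension $1$.

Choose a valuation ring $O$ of $K(Y)$ dominating $\Oc_{\Yc,y_0}$. Let $y'$ be its center on
$\Yc'$, and let $\operatorname{Spec}A\subset\Yc'$ be an affine neighborhood of $y'$. Its
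complement has pure codimension $1$ and does not contain the special fiber. So it is the closure
of a divisor $D$ on $Y_K$, and $D$ is big because $Y_K\setminus D$ is affine. By
Lemma~\ref{lem:big}, after replacing $D$ by a multiple we have $D\sim aF+bF'$ with $a,b\geq1$.
The special fiber of $\Yc$ is an integral principal divisor, so the closure of $D$ in $\Yc$ is
the divisor of a section $s$ of $\Oc_\Yc(aF+bF')$. By normality, $A$ is the ring of functions on
the open set $\{s\neq0\}$ of $\Yc$.

The section $s_0=u_0^ac_0^b$ does not vanish at $y_0$. Thus $s/s_0\in\Oc_{\Yc,y_0}\subset O$,
while $s_0/s\in A\subset O$. It follows that $s/s_0$ is a unit of $O$, and hence of both
$\Oc_{\Yc,y_0}$ and $\Oc_{\Yc',y'}$. In particular $s$ does not vanish at $y_0$, so
$A\subset\Oc_{\Yc,y_0}$. Conversely, each of the affine coordinates
\[
x_i/(u_0c_0),\qquad u_1/u_0,\qquad c_1/c_0
\]
at $y_0$ has the form $s'/s_0$ for a section $s'$ of $\Oc_\Yc(aF+bF')$, because $a,b\geq1$.
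Writing it as $(s'/s)(s/s_0)$, we see that it lies in $\Oc_{\Yc',y'}$. Both local rings are
dominated by $O$, so these two inclusions give $\Oc_{\Yc,y_0}=\Oc_{\Yc',y'}$. Then $\Yc$ is
smooth over $R$ at $y_0$, a contradiction.
\end{proof}

\begin{remark}
Using $a=t$ in Section~\ref{sec:threefolds} and $\alpha_0+t\gamma$ above, the same proofs give
the analogues of Theorems~\ref{thm:general} and~\ref{thm:cy} over $\CC(\!(t)\!)$.
\end{remark}

\begin{remark}
The hypothesis that $\Yc'$ is a scheme was used to find an affine neighborhood of $y'$. We do
not know whether the fourfold $Y$ of Theorem~\ref{thm:cy} acquires a smooth proper model that is
an algebraic space.
\end{remark}

\end{document}
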